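\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=5em]{geometry}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\title{The Bondy--Locke Constant is $2/5$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Bondy and Locke proved in 1981 that a $3$-connected graph with a path of length $p$ has a cycle of length at least $2p/5$, and they asked for the best constant in this statement. It was known to lie between $2/5$ and $1/2$.

We show that it equals $2/5$. For every $n\ge4$, we construct a $3$-connected graph on $n$ vertices that has a Hamiltonian path but no cycle longer than $2n/5+25n^{2/3}$. The construction applies one graph substitution repeatedly to the cube of a path.
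\end{abstract}
\maketitle

\section{Introduction}
The length $p(G)$ of a \emph{longest path} and the length $c(G)$ of a \emph{longest cycle} both measure how close a graph $G$ comes to being Hamiltonian. A long cycle always contains a long path. An inequality in the opposite direction turns every lower bound for paths into one for cycles, but it requires some connectivity.

The first result of this kind is due to Dirac.
\begin{theorem}[Dirac $1952$ \cite{Dir52}]\label{thm-dirac}
Every $2$-connected graph $G$ satisfies $c(G)\ge\sqrt{2p(G)}$.
\end{theorem}
\begin{remark}\label{rem-ladder}
The order of magnitude in Theorem~\ref{thm-dirac} is best possible. In a ladder whose rungs are long paths, a path can zigzag through all rungs, whereas a cycle uses only two of them.
\end{remark}
For $3$-connected graphs, the dependence becomes linear.
\begin{theorem}[Bondy, Locke $1981$ \cite{BonLoc81}]\label{thm-BL}
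Every $3$-connected graph $G$ satisfies $c(G)\ge\frac25p(G)$.
\end{theorem}
\begin{definition}[Bondy--Locke Constant]
We call the largest real number $\alpha$ such that $c(G)\ge\alpha\,p(G)$ holds for all $3$-connected graphs $G$ the \emph{Bondy--Locke constant}.
\end{definition}
\begin{problem}[Bondy, Locke $1981$ \cite{BonLoc81}]\label{prob-BL}
Determine $\alpha$.
\end{problem}
Bondy and Locke showed that $\frac25\le\alpha\le\frac12$. In September 2026, Ma, Ning and Zhao recorded the problem as open, with the same two bounds (see Section $9.4$ in \cite{MaNinZha26}). Larger constants are known under stronger hypotheses.
\begin{theorem}[Bondy, Locke $1981$ \cite{BonLoc81}]\label{thm-cubic}
Every cubic, $3$-connected graph $G$ satisfies $c(G)\ge\frac23p(G)$.
\end{theorem}
\begin{theorem}[Locke $1982$ \cite{Loc82}]\label{thm-locke}
For $k\ge3$, every $k$-connected graph $G$ satisfies $c(G)\ge\frac{2k-4}{3k-4}\,p(G)$.
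\end{theorem}
Our main result, combined with Theorem~\ref{thm-BL}, solves Problem~\ref{prob-BL}.
\begin{theorem}[See Theorem~\ref{thm-main}]\label{thm-intro}
For every $n\ge4$, there is a $3$-connected graph $G$ on $n$ vertices that has a Hamiltonian path and satisfies
\[
c(G)\le\tfrac25n+25n^{2/3}.
\]
\end{theorem}
\begin{corollary}
The Bondy--Locke constant is $\frac25$.
\end{corollary}
We borrow the language of graph substitutions from the method with which Schnieders \cite{Sch25} proved that Barnette graphs with faces of size at most $8$ are Hamiltonian. In that method, a piece of a graph is exchanged for another piece with the same boundary, and all ways for a cycle to cross the boundary are compared. A crossing pattern that behaves badly is examined again in a larger neighbourhood, and a global count finishes the argument. Our argument resembles this scheme, but keeps track of lengths. Our substitution has four boundary vertices, so a path can cross it between six pairs of ends. Five pairs obey a common linear bound. The sixth violates it, but the surrounding graph allows a cycle to use this pattern at most twice in total.

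The construction also draws on two older ideas. The placement of the substitutions was suggested by the \emph{vines}, that is, chains of overlapping ears along a path, with which Theorem~\ref{thm-BL} is proved in \cite{BonLoc81}. The tails of Definition~\ref{def-tail} are a variant of the classical example in Remark~\ref{rem-ladder}, with an apex added to make them $3$-connected.

In Section~\ref{sec-prospect}, we discuss what the construction gives under additional hypotheses.

\section{Preliminaries}
All graphs are finite and simple.
\begin{definition}[Length]
The \emph{length} $\ell(Q)$ of a path or cycle $Q$ is its number of edges. The vertices of a path other than its ends are its \emph{inner vertices}.
\end{definition}
\begin{definition}[Hamiltonian Path]
A path in a graph $G$ is \emph{Hamiltonian} if it contains all vertices of $G$. If such a path exists, then $p(G)=|V(G)|-1$.
\end{definition}
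\begin{definition}[$k$-Connected Graph]
A graph $G$ is \emph{$k$-connected} if it has more than $k$ vertices and $G-S$ is connected for every set $S$ of fewer than $k$ vertices.
\end{definition}
\begin{definition}[Cube of a Path]
For $m\ge1$, let $H_m$ be the graph with vertices $x_0,\dots,x_{m+2}$ in which $x_i$ and $x_j$ are adjacent if and only if $1\le|i-j|\le3$. Its \emph{long edges} are the edges $x_{i-1}x_{i+2}$ for $1\le i\le m$.
\end{definition}

\section{Lifting Hamiltonian Paths via Graph Substitutions}
We now define the substitution and show that it preserves $3$-connectedness and suitable Hamiltonian paths. Throughout, $t\ge2$ is an integer. Drawings are given in Appendix~\ref{sec-drawings}.
\begin{definition}[Graph Substitution]
A \emph{graph substitution} is a pair $(H',G')$ of graphs with $V(H')\subseteq V(G')$. The set $V(H')$ is its \emph{boundary}. It is \emph{applied} to a graph $H\supseteq H'$ by deleting the edges of $H'$, adding $V(G')\setminus V(H')$ as new vertices, and adding the edges of $G'$.
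\end{definition}
\begin{definition}[Bead]
To attach a \emph{bead} of size $s$ to three distinct vertices means to add a path on $s$ new vertices and to join each new vertex to all three given vertices.
\end{definition}
\begin{definition}[Tail]\label{def-tail}
Let $u_0u_1$ be an edge and let $v$ be a third vertex. A \emph{tail} with \emph{base} $(u_0,u_1)$ and \emph{apex} $v$ is attached as follows.
\begin{itemize}
\item For $j=2,\dots,2t+1$, add a vertex $u_j$ and join it to $u_{j-2}$, $u_{j-1}$ and $v$.
\item For $j=1,\dots,2t$, attach a bead $B_j$ of size $t-1$ to $u_j$, $u_{j+1}$ and $v$.
\end{itemize}
The tail is the set of the $2t+2t(t-1)=2t^2$ new vertices. It contains neither the base nor the apex.
\end{definition}
\begin{definition}[The Substitution $S_t$]\label{def-sub}
Let $H'$ consist of four vertices $w,x,y,z$ and the single edge $wz$. We obtain $G'$ from $H'$ as follows, and put $S_t=(H',G')$.
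\begin{itemize}
\item Replace the edge $wz$ by a path $w\,a\,b\,c\,d\,z$.
\item Add the edges $ay$, $by$, $cx$ and $dx$.
\item Attach a tail $A$ with base $(b,a)$ and apex $y$.
\item Attach a bead $B$ of size $t^2$ to $b$, $c$ and $x$.
\item Attach a tail $D$ with base $(c,d)$ and apex $x$.
\end{itemize}
The graph induced by the $5t^2+4$ new vertices is called the \emph{cell} of the substitution.
\end{definition}
\begin{lemma}[Lifting Hamiltonian Paths]\label{lem-lift}
Let $H$ be a $3$-connected graph with distinct vertices $w,x,y,z$ such that $wz$ is an edge, and let $G$ be obtained by applying $S_t$. Then $G$ is $3$-connected. Moreover, if a Hamiltonian path of $H$ uses the edge $xy$ but not $wz$, then replacing $xy$ by a suitable path through the cell gives a Hamiltonian path of $G$.
\end{lemma}
\begin{proof}
We use two standard operations on a $3$-connected graph $F$; for the second, compare \cite{BarGru69}. We check that the resulting graph $F'$ stays connected when a set $S$ of at most two vertices is deleted.

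The first operation adds a vertex with at least three neighbours. Here $F-S$ is connected, and the new vertex either lies in $S$ or has a neighbour outside $S$.

The second operation subdivides an edge $e$ by a vertex $v$ and joins $v$ to a vertex that is not an end of $e$. If $v\notin S$, then the old vertices outside $S$ lie in one component of $F'-S$, and $v$ has a neighbour among them. If $v\in S$, then $F'-S$ arises from the $2$-connected graph $F-(S\setminus\{v\})$ by deleting at most one edge, so it is connected.

The vertices $a,b,c,d$ are created, in this order, by the second operation. The vertices of $A$, $B$ and $D$ can then be added one at a time by the first operation. Hence $G$ is $3$-connected.

For a tail with base $(u_0,u_1)$ and apex $v$, the path
\[
u_0,\ u_1,\ B_1,\ u_2,\ B_2,\ \dots,\ u_{2t},\ B_{2t},\ u_{2t+1},\ v
\]
contains the whole tail, where each bead is traversed from end to end. Using this path in $A$ and its reverse in $D$, we obtain a path
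\[
x,\ D,\ d,\ c,\ B,\ b,\ a,\ A,\ y
\]
whose inner vertices are exactly those of the cell. It replaces the edge $xy$.
\end{proof}
\begin{definition}[The Graph $G_{m,t}$]
Let $G_{m,t}$ be obtained from $H_m$ by applying $S_t$ with
\[
(w,x,y,z)=(x_{i-1},x_i,x_{i+1},x_{i+2})
\]
for each $i=1,\dots,m$. We call $x_0,\dots,x_{m+2}$ the \emph{hubs}. We write $M_i$ for the cell of the $i$-th substitution and $b_i$ for its vertex $b$.
\end{definition}
\begin{corollary}\label{cor-graph}
The graph $G_{m,t}$ is $3$-connected, has $5m(t^2+1)+3$ vertices, and has a Hamiltonian path starting at $x_0$.
\end{corollary}
\begin{proof}
The graph $H_m$ arises from $K_4$ by repeatedly adding a vertex with three neighbours, so it is $3$-connected. Its Hamiltonian path $x_0x_1\dots x_{m+2}$ uses every edge $x_ix_{i+1}$ and no long edge. We can therefore apply Lemma~\ref{lem-lift} once for each $i$. The number of vertices is $(m+3)+m(5t^2+4)$.
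\end{proof}

\section{Crossing the Graph Substitutions}
The three lemmas of this section control how a cycle passes through a tail, through a cell, and through a cell together with its surroundings.
\begin{definition}[Step]
A \emph{step} is a path in $G_{m,t}$ whose ends are distinct hubs $x_j$ and $x_k$ and which contains no other hub. Its \emph{span} is $|j-k|$. A step is \emph{central} if, for some $i$, it joins $x_i$ to $x_{i+1}$ and contains a vertex of $M_i$.
\end{definition}
There are no edges between different cells, and all long edges have been replaced. Thus a step is either a single edge of span $1$ or $2$, or its inner vertices form a path in one cell.
\begin{lemma}\label{lem-tail}
Let $T$ be a tail with base $(u_0,u_1)$. A path from $u_0$ to $u_1$ whose inner vertices all lie in $T$ has at most $3t-1$ inner vertices.
\end{lemma}
\begin{proof}
We may assume that the path has an inner vertex. Together with the edge $u_0u_1$, it forms a cycle $Z$ in the graph $F$ induced by $T\cup\{u_0,u_1\}$. Note that the apex does not belong to $F$.

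Suppose that $Z$ meets a bead, and let $j\ge1$ be the least index such that $Z$ meets $B_j$. In $F$, the only neighbours of $B_j$ outside $B_j$ are $u_j$ and $u_{j+1}$. So $Z$ contains a path $R$ from $u_j$ to $u_{j+1}$ with all inner vertices in $B_j$. Then $Z-V(R)$ is a path in $F-\{u_j,u_{j+1}\}$ that contains $u_0$.

Adjacent vertices among $u_0,\dots,u_{2t+1}$ have indices differing by at most $2$. Hence $\{u_j,u_{j+1}\}$ separates $u_0$ in $F$ from every bead $B_k$ with $k>j$. It follows that $Z$ meets at most one bead, and so it has at most $2t+(t-1)$ vertices in $T$.
\end{proof}
\begin{lemma}\label{lem-step}
Let $Q$ be a step of span $\sigma$.
\begin{enumerate}
\item If $Q$ is not central, then $\ell(Q)\le(4-\sigma)t^2+6t+3$.
\item If $Q$ is central, then $\ell(Q)$ exceeds this bound by at most $2t^2$.
\item If $Q$ meets $M_i$ and is central or has span $3$, then $Q$ contains $b_i$.
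\end{enumerate}
\end{lemma}
\begin{proof}
The claims are clear if $Q$ is a single edge. Otherwise, the inner vertices of $Q$ form a path $R$ in a cell $M_i$, and $\ell(Q)=|V(R)|+1$. In the notation of Definition~\ref{def-sub}, the neighbours of the four boundary vertices in this cell are
\[
w:\ \{a\},\qquad x:\ B\cup\{c,d\}\cup D,\qquad y:\ A\cup\{a,b\},\qquad z:\ \{d\}.
\]
We make two observations.
\begin{itemize}
\item[(a)] If neither end of $R$ lies in a given tail, then $R$ has at most $3t-1$ vertices in that tail. Indeed, a maximal subpath of $R$ in the tail is then preceded and followed on $R$ by the two base vertices. So there is at most one such subpath, and Lemma~\ref{lem-tail} applies.
\item[(b)] Every edge of the cell that leaves $A\cup\{a,b\}$ is incident with $b$. Hence, if both ends of $R$ lie in this set, then so does all of $R$. The same holds for $D\cup\{c,d\}$, with $c$ in place of $b$.
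\end{itemize}
We go through the six possible pairs of ends of $Q$; the outcome is listed in Table~\ref{t-steps}.

\emph{Ends $w$ and $z$.} The ends of $R$ are $a$ and $d$, so (a) applies to both tails. Counting $a,b,c,d$, the bead $B$ and the tails gives $|V(R)|\le4+t^2+2(3t-1)=t^2+6t+2$.

\emph{Ends $w$ and $y$.} Both ends of $R$ lie in $A\cup\{a,b\}$, so $|V(R)|\le2t^2+2$ by (b).

\emph{Ends $x$ and $z$.} One end of $R$ is $d$. If the other lies in $D\cup\{c,d\}$, then $|V(R)|\le2t^2+2$ by (b). Otherwise it lies in $B$. Then (a) applies to both tails, and $|V(R)|\le t^2+6t+2$.

\emph{Ends $w$ and $x$.} No end of $R$ lies in $A$, so (a) gives $|V(R)|\le4+t^2+2t^2+(3t-1)=3t^2+3t+3$.

\emph{Ends $y$ and $z$.} No end of $R$ lies in $D$, and (a) gives the same bound.

\emph{Ends $x$ and $y$.} This is the central case. We use the trivial bound $|V(R)|\le5t^2+4$.

This proves (1) and (2). If the ends of $Q$ are $x,y$ or $w,z$, then exactly one end of $R$ lies in $A\cup\{a,b\}$. By (b), the path $R$ contains $b$, which proves (3).
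\end{proof}
\begin{table}[ht]
\centering
\begin{tabular}{c|c|l}
Ends&Span&Upper bound for the length\\\hline
$w,z$&$3$&$t^2+6t+3$\\
$w,y$&$2$&$2t^2+3$\\
$x,z$&$2$&$\max\{2t^2+3,\ t^2+6t+3\}$\\
$w,x$&$1$&$3t^2+3t+4$\\
$y,z$&$1$&$3t^2+3t+4$\\\hline
$x,y$ (central)&$1$&$5t^2+5$
\end{tabular}
\caption{The six kinds of steps through a cell}
\label{t-steps}
\end{table}
The Hamiltonian path of Corollary~\ref{cor-graph} takes a central step in every cell. A cycle cannot do so, because a central step blocks its way back.
\begin{lemma}\label{lem-central}
Every cycle in $G_{m,t}$ contains at most two central steps.
\end{lemma}
\begin{proof}
Let $C$ be a cycle with a central step $Q$ through $M_i$. By Lemma~\ref{lem-step}(3), the step $Q$ contains $x_i$, $b_i$ and $x_{i+1}$. Hence $C-V(Q)$ is a path, possibly empty, that avoids these three vertices.

Suppose that this path contains both a hub of index at most $i-1$ and a hub of index at least $i+2$. As it avoids $x_i$ and $x_{i+1}$, it contains a step from a hub of the first kind to a hub of the second kind. No step has span greater than $3$, so this step joins $x_{i-1}$ to $x_{i+2}$. These two hubs are not adjacent, and $M_i$ is the only cell adjacent to both. By Lemma~\ref{lem-step}(3), the step contains $b_i$, a contradiction.

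Therefore $i$ is the least index of a hub on $C$, or $i+1$ is the greatest. This leaves at most two values of $i$. For each of them, $C$ has at most one central step through $M_i$, since every such step contains $b_i$.
\end{proof}

\section{The Main Theorem}
It remains to sum the bounds of Lemma~\ref{lem-step} along a cycle. Up to terms of lower order, a cycle gains $4t^2$ for each hub it visits and loses $t^2$ for each unit of span. It visits each hub at most once, but it has to travel the distance between its extreme hubs twice.
\begin{lemma}\label{lem-count}
For all $m\ge1$ and $t\ge2$,
\[
c(G_{m,t})\le(2m+12)t^2+(m+3)(6t+3).
\]
\end{lemma}
\begin{proof}
Let $C$ be a cycle that contains exactly $h$ hubs. If $h\le1$, then all other vertices of $C$ lie in one cell. So $\ell(C)\le5t^2+5$, which is below the claimed bound.

Let $h\ge2$, and let $\delta$ be the difference between the greatest and the least index of a hub on $C$. Then
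\[
h\le\delta+1\le m+3.
\]
The hubs divide $C$ into $h$ steps, with spans $\sigma_1,\dots,\sigma_h$. The two extreme hubs divide $C$ into two arcs, and along each arc the spans add up to at least $\delta$. Thus $\sigma_1+\dots+\sigma_h\ge2\delta$. Lemmas~\ref{lem-step} and~\ref{lem-central} now give
\begin{align*}
\ell(C)&\le\sum_{j=1}^{h}\bigl((4-\sigma_j)t^2+6t+3\bigr)+2\cdot2t^2\\
&\le(4h-2\delta+4)t^2+h(6t+3)\\
&\le(2\delta+8)t^2+(m+3)(6t+3).
\end{align*}
Since $\delta\le m+2$, the claim follows.
\end{proof}
\begin{theorem}\label{thm-main}
For every $n\ge4$, there is a $3$-connected graph $G$ on $n$ vertices that has a Hamiltonian path and satisfies
\[
c(G)\le\tfrac25n+25n^{2/3}.
\]
Consequently, the Bondy--Locke constant is $\frac25$.
\end{theorem}
\begin{proof}
If $n<216$, then $n<6n^{2/3}$ and we may take $G=K_n$. Let $n\ge216$ and put $t=\lfloor n^{1/3}\rfloor\ge6$. Write
\[
n-3=5m(t^2+1)+r\qquad\text{with}\qquad0\le r<5(t^2+1).
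\]
We have $n\ge6t^2\ge5t^2+8$, so $m\ge1$.

Let $G$ be obtained from $G_{m,t}$ by adding $r$ vertices one at a time, each joined to $x_0$, $x_1$, $x_2$ and to all vertices added before it. By Corollary~\ref{cor-graph}, the graph $G$ has $n$ vertices. It is $3$-connected, since each added vertex has at least three neighbours. Placing the added vertices in front of a Hamiltonian path of $G_{m,t}$ that starts at $x_0$ gives a Hamiltonian path of $G$.

When a vertex is added, its neighbours are pairwise adjacent, so it can be skipped in any cycle of length at least $4$. Hence each added vertex increases the length of a longest cycle by at most $1$. By Lemma~\ref{lem-count},
\[
c(G)\le2mt^2+12t^2+(m+3)(6t+3)+r.
\]
Since $5mt^2\le n<(t+1)^3\le2t^3$, we have $2mt^2\le\frac25n$ and $m+3\le\frac25t+3\le t$. Moreover, $6t+3\le7t$ and $r\le6t^2$. Therefore
\[
c(G)\le\tfrac25n+(12+7+6)t^2\le\tfrac25n+25n^{2/3}.
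\]

Finally, $p(G)=n-1$, so letting $n$ tend to infinity shows that $\alpha\le\frac25$. Theorem~\ref{thm-BL} gives $\alpha\ge\frac25$.
\end{proof}

\section{Prospect}
\label{sec-prospect}
We close with three directions in which Theorem~\ref{thm-main} could be refined.

The first is \emph{bounded degree}. The graph $G_{m,t}$ has maximum degree at most $5t^2+10$, whatever the value of $m$. For fixed $t$, Lemma~\ref{lem-count} gives
\[
\limsup_{m\to\infty}\frac{c(G_{m,t})}{p(G_{m,t})}\le\frac{2t^2+6t+3}{5t^2+5},
\]
which is below $\frac12$ for $t\ge13$. It follows that the best constant for $3$-connected graphs of maximum degree at most $\Delta$ is $\frac25+O(\Delta^{-1/2})$. We do not determine it for any fixed $\Delta$. By Theorem~\ref{thm-cubic}, cubic graphs cannot come close to $\frac25$.

The second is \emph{planarity or higher connectivity}. Our graphs are not planar, since the bead $B$ and its three neighbours contain $K_{3,3}$. They are not $4$-connected either, and Lemma~\ref{lem-central} depends on a single step using up a separating set of three vertices. The best constants for planar graphs, and for $k\ge4$ in Theorem~\ref{thm-locke}, would therefore need other substitutions.

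The third is the \emph{error term}. The exponent $\frac23$ comes from balancing a contribution of order $t^2$ at the two extremes of a cycle against a contribution of order $t$ in each of the $m$ cells. We do not know whether this exponent is optimal.

\appendix
\section{Drawings of the Graph Substitution}
\label{sec-drawings}
Figure~\ref{f-cell} shows the graph that replaces the edge $wz$. The boundary vertices are shaded. Each box stands for a set of vertices, and dashed lines lead to the three neighbours of that set.
\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,draw,minimum size=6mm,inner sep=0pt},h/.style={v,fill=black!15},s/.style={draw,rectangle,minimum size=7mm}]
\node[h](w) at (0,0){$w$};
\node[v](a) at (1.5,0){$a$};
\node[v](b) at (4,0){$b$};
\node[v](c) at (7,0){$c$};
\node[v](d) at (9.5,0){$d$};
\node[h](z) at (11,0){$z$};
\node[h](y) at (2.75,-3){$y$};
\node[h](x) at (8.25,-3){$x$};
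\node[s](TA) at (2.75,-1.1){$A$};
\node[s](TB) at (5.5,-1.1){$B$};
\node[s](TD) at (8.25,-1.1){$D$};
\draw (w)--(a)--(b)--(c)--(d)--(z) (a)--(y)--(b) (c)--(x)--(d);
\draw[dashed] (a)--(TA)--(b) (TA)--(y) (b)--(TB)--(c) (TB)--(x) (c)--(TD)--(d) (TD)--(x);
\end{tikzpicture}
\caption{The substitution $S_t$, with $|A|=|D|=2t^2$ and $|B|=t^2$}
\label{f-cell}
\end{figure}

Figure~\ref{f-tail} shows a tail and its base for $t=2$, where each bead is a single vertex, drawn in black. The apex is omitted; in $S_t$ it is adjacent to every vertex shown.
\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,draw,minimum size=7mm,inner sep=0pt},k/.style={circle,fill,inner sep=2pt}]
\node[v](u0) at (0,0){$u_0$};
\node[v](u1) at (1.8,2){$u_1$};
\node[v](u2) at (3.6,0){$u_2$};
\node[v](u3) at (5.4,2){$u_3$};
\node[v](u4) at (7.2,0){$u_4$};
\node[v](u5) at (9,2){$u_5$};
\node[k](k1) at (3.2,1.3){};
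\node[k](k2) at (5,0.7){};
\node[k](k3) at (6.8,1.3){};
\node[k](k4) at (8.6,0.7){};
\draw (u0)--(u1)--(u2)--(u3)--(u4)--(u5) (u0)--(u2)--(u4) (u1)--(u3)--(u5);
\draw (u1)--(k1)--(u2)--(k2)--(u3)--(k3)--(u4)--(k4)--(u5);
\end{tikzpicture}
\caption{A tail with base $(u_0,u_1)$}
\label{f-tail}
\end{figure}
\end{document}
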